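\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tf}{\tilde f}

\begin{document}

\title[Mutual contacts and base points of higher order polars]{Mutual contacts and base points of the higher order polars of a generic plane branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'{\i}a Barroso, Gwo\'zdziewicz and Masternak described each single higher order polar of a generic plane branch. We extend their theorem to the union of the polars of all orders, taken in any finite number of general directions. Branches of polars of different orders have the least possible contact if and only if they avoid two explicit arithmetic resonances. Both resonances occur. We compute the resonant contacts, apart from one degenerate case, of which we know no example and where we give bounds. We also extend Casas-Alvero's determination of the base points of the polars to every order.
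\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\C[[x,y]]$ be irreducible of order $b_0>1$, with $x=0$ transverse to the branch $f=0$. Write
\[
f=u(x,y)\prod_{\epsilon\in\U_{b_0}}(y-\alpha_\epsilon(x)),\qquad
\alpha_\epsilon(x)=\sum_{i\ge b_0}a_i\epsilon^ix^{i/b_0},
\]
where $u$ is a unit and $\U_n$ is the group of $n$th roots of unity. Put $\alpha=\alpha_1$. Let $K(b_0,\dots,b_h)$ be the class of branches of characteristic $(b_0,\dots,b_h)$ and let $e_\ell=\gcd(b_0,\dots,b_\ell)$. Thus $f$ is in this class when, for $1\le\ell\le h$, we have $a_{b_\ell}\ne0$ and $a_i=0$ for all $i<b_\ell$ not divisible by $e_{\ell-1}$. The $a_i$ not forced to vanish, together with the coefficients of $u$, are the \emph{parameters} of $f$. A statement holds for \emph{generic} $f$ if it holds outside the zeros of a nonzero polynomial in finitely many parameters.

The \emph{contact} $\cont(v,\bar v)$ of two branches is the greatest order of a difference between a Newton-Puiseux root of $v$ and one of $\bar v$. The characteristics of the branches and their mutual contacts determine the equisingularity class of a reduced curve. We write $i_0$ for the intersection multiplicity.

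For $1\le k<b_0$ the \emph{$k$th polar} of $f$ is $\partial_y^kf$. By \cite{C01} (see also \cite[Theorem 6.2]{GG}), each of its branches $v$ satisfies $\cont(f,v)=b_\ell/b_0$ for some $\ell$ with $e_{\ell-1}>k$. We call $\ell$ the \emph{level} of $v$. Branches of levels $\ell<\ell'$ have contact $b_\ell/b_0$, so we only have to compare branches of the same level.

Fix a level $\ell$ and put
\[
e=e_\ell,\quad n=\frac{e_{\ell-1}}{e},\quad m=\frac{b_\ell}{e},\quad N=\frac{b_0}{e},\quad F(z)=(z^n-1)^e .
\]
Let $d$ be the integer with $0<d<n$ and $md\equiv-1\pmod n$. The neighbouring characteristic exponents enter through the integers
\[
\eta=\begin{cases}m&\text{if }\ell=1,\\ (b_\ell-b_{\ell-1})/e&\text{if }\ell>1,\end{cases}
\qquad\quad
\nu=\Bigl\lceil\frac{2(b_{\ell+1}-b_\ell)}{e}\Bigr\rceil .
\]
Note that $\eta\equiv m\pmod n$. Let $\nu^*$ be the least odd integer $\ge\nu$. For $\ell=h$ put $\nu=\nu^*=\infty$. For $1\le k<ne$ we always write
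\[
k=An-r,\qquad 0\le r<n .
\]
A bar over a symbol means that $k$ is replaced by a second order $\bar k$.

Let $\lambda$ be the sum of the terms of $\alpha$ of degree less than $b_\ell/b_0$. We use the substitution
\begin{equation}\label{subst}
x=s^N,\qquad y=\lambda+a_{b_\ell}s^mz .
\end{equation}
A \emph{local root} of a branch $v$ of level $\ell$ is a Puiseux series $\xi(s)$ of nonnegative order such that $\lambda+a_{b_\ell}s^m\xi$ is a root of $v$. All local roots of $v$ have the same order $\rho(v)$. For two branches of level $\ell$ define $\sigma(v,\bar v)$ by
\[
\cont(v,\bar v)=\frac{b_\ell}{b_0}+\frac{\sigma(v,\bar v)}{N}.
\]
Then $\sigma(v,\bar v)$ is the maximum of $\ord_s(\xi-\bar\xi)$ over their local roots, so $\sigma(v,\bar v)\ge\min\{\rho(v),\rho(\bar v)\}$. If $\rho(v)=0$, the number $c(v)=\xi(0)^n$ does not depend on $\xi$.

We recall the description of one polar. Define the polynomial $Q_k$ by
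\begin{equation}\label{Qk}
F^{(k)}(z)=z^r(z^n-1)^{\max\{e-k,0\}}\,Q_k(z^n).
\end{equation}
By \cite[Theorem 1.1]{GGM} and \cite{GG}, the branches of level $\ell$ of the $k$th polar of a generic $f$ are the following.
\begin{itemize}
\item For each root $c$ of $Q_k$ there is one branch with $\rho(v)=0$ and $c(v)=c$. Its characteristic exponents are $b_1/b_0,\dots,b_\ell/b_0$.
\item There is one branch for each primitive lattice segment of the Newton polygon of $\{(i,j)\in\N^2: ni+mj\ge nm,\ j\ge n-r\}$. If the segment has width $I$ and height $J$, then $\rho(v)=nI/J-m>0$. The characteristic exponents are $b_1/b_0,\dots,b_{\ell-1}/b_0$, followed by $(m+\rho(v))/N$ when $J>1$.
\end{itemize}
Moreover, two different branches of the \emph{same} polar satisfy
\begin{equation}\label{minrule}
\sigma(v,\bar v)=\min\{\rho(v),\rho(\bar v)\}.
\end{equation}

One might expect \eqref{minrule} to hold also between different polars of a generic branch, but it does not. For $r\ge d$ put
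\[
\chi(k)=\binom{An}{d}\Big/\Bigl(A\binom rd\Bigr).
\]
Let $v$ and $\bar v$ be branches of level $\ell$ of the polars of orders $k\ne\bar k$. We call the pair \emph{resonant} if one of the following conditions holds:
\begin{enumerate}
\item[(R1)] $\rho(v)=\rho(\bar v)=1/d$, \ $d\le r,\bar r<2d$, \ $\chi(k)=\chi(\bar k)$ \ and \ $\min\{\eta,\nu\}\ge2$;
\item[(R2)] $\rho(v)=\rho(\bar v)=0$ and $c(v)=c(\bar v)$, which is then a common root of $Q_k$ and $Q_{\bar k}$.
\end{enumerate}
Both conditions can be read from the characteristic. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be generic in $K(b_0,\dots,b_h)$. Then $f\prod_{k=1}^{b_0-1}\partial_y^kf$ is reduced, and its equisingularity class does not depend on $f$. Let $v$ and $\bar v$ be branches of level $\ell$ of the polars of orders $k\neq\bar k$.
\begin{enumerate}
\item Equality \eqref{minrule} holds if and only if the pair is not resonant.
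\item In case {\rm(R1)} we have $\sigma(v,\bar v)=\min\{\eta,\nu^*\}$ if $n=2$, and $\sigma(v,\bar v)=(n+1)/d$ if $n\ge3$.
\item In case {\rm(R2)} with $n=2$ we have $\sigma(v,\bar v)=\min\{\eta,\nu\}$.
\item In case {\rm(R2)} with $n\ge3$, choose $\zeta$ with $\zeta^n=c(v)$ and put
\[
(q,G)=\begin{cases}
\bigl(1,\ z^{n-d}(z^n-1)^{e-1}\bigr)&\text{if }d>1,\\
\bigl(1,\ z^{n-1}(z^n-1)^{e-2}\bigr)&\text{if }d=1,\ \nu=1,\\
\bigl(2,\ z^{n-2}(z^n-1)^{e-1}\bigr)&\text{if }d=1,\ \nu>1.
\end{cases}
\]
Then $\sigma(v,\bar v)$ is an integer in $[q,\eta]$. It equals $q$ provided that
\begin{equation}\label{sep}
\frac{G^{(k)}(\zeta)}{F^{(k+1)}(\zeta)}\neq\frac{G^{(\bar k)}(\zeta)}{F^{(\bar k+1)}(\zeta)}.
\end{equation}
\end{enumerate}
\end{theorem}

Next we let the direction vary. Put $P_{k,\tau}=(\partial_y+\tau\partial_x)^kf$ for $\tau\in\C$. Denote by $\langle i\rangle$ the remainder of $i$ modulo $n$ and let
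\[
V_k(\rho)=\min_{j\ge k}\{\langle mj\rangle+\rho\,(j-k)\}.
\]
For a branch $v$ of level $\ell$ of the $k$th polar, with $\rho=\rho(v)$, put
\[
\beta(v)=m-N+\rho+V_{k-1}(\rho)-V_k(\rho).
\]

\begin{theorem}\label{directions}
Let $f$ be generic in $K(b_0,\dots,b_h)$ and let $M\ge1$. For $(\tau_1,\dots,\tau_M)$ in a nonempty Zariski open subset of $\C^M$ there are bijections $v\mapsto v_i$, from the branches of $\partial_y^kf$ to those of $P_{k,\tau_i}$ $(1\le k<b_0)$, which preserve the level and the characteristic and have the following property. For any branches $v,\bar v$ of level $\ell$ of polars of any orders, with the convention $\sigma(v,v)=\infty$,
\[
\sigma(v_i,\bar v_j)=\begin{cases}\sigma(v,\bar v)&\text{if }i=j,\\ \min\{\sigma(v,\bar v),\beta(v),\beta(\bar v)\}&\text{if }i\ne j.\end{cases}
\]
Moreover, for $i\neq j$, $i_0(P_{k,\tau_i},P_{k,\tau_j})$ is the Milnor number of $\partial_y^{k-1}f$.
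\end{theorem}

Both theorems are proved in Section \ref{sec:proof}. Together they give the equisingularity class of $f\prod_{k,i}P_{k,\tau_i}$ explicitly, with one exception: if \eqref{sep} fails for some pair in case (4), we only bound the contact of that pair. We know no such pair (see Remark \ref{open}).

The case of one order and one direction is the theorem of Garc\'{\i}a Barroso, Gwo\'zdziewicz and Masternak \cite{GGM}, which followed the work of Casas-Alvero \cite{C90} and of Hefez, Hernandes and Hern\'andez Iglesias \cite{HHH} on the first polar. For a fixed order, Theorem \ref{directions} locates the base points of the family of $k$th polars, that is, the infinitely near points shared by its general members. For $k=1$ they were found by Casas-Alvero \cite{C91}. The idea of using the triangular dependence of $f$ on its Puiseux coefficients comes from \cite[Lemma 3.5]{GGM}.

\section{Derivatives of a power of a binomial}

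This section contains the facts about $F$ and about binomial coefficients that we need. The first one is \cite[Lemmas 5.2 and 5.3]{GG}.

\begin{property}\label{rolle}
For $1\le k<ne$ the derivative $F^{(k)}$ has the form \eqref{Qk}, and the roots of $Q_k$ are simple and lie in the real interval $(0,1)$.
\end{property}

Let $k\ne\bar k$ belong to $[1,ne)$. A common root $\zeta$ of $F^{(k)}$ and $F^{(\bar k)}$ will be called \emph{admissible} if $\zeta^n\neq1$ and, in case $n\ge3$, also $\zeta\ne0$. By Property \ref{rolle}, such a $\zeta$ is a simple root of both derivatives, and $F^{(k-1)}(\zeta)\ne0$. Put
\[
\Lambda_k(G)=G^{(k)}(\zeta)/F^{(k+1)}(\zeta).
\]
We say that a polynomial $G$ \emph{separates} if $\Lambda_k(G)\ne\Lambda_{\bar k}(G)$.

\begin{lemma}\label{separates}
Let $\zeta$ be an admissible common root.
\begin{itemize}
\item[(i)] At least one of $zF$ and $z(z^n-1)^{e-1}$ separates.
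\item[(ii)] If $n=2$, then $z(z^2-1)^{e-2}$ separates. If moreover $\zeta\ne0$, so does $(z^2-1)^{e-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Lambda_k(zF)=kF^{(k-1)}(\zeta)/F^{(k+1)}(\zeta)\ne0$. The identity $ne\,z(z^n-1)^{e-1}=z^2F'-ne\,zF$ and the Leibniz rule give
\[
ne\,\Lambda_k\bigl(z(z^n-1)^{e-1}\bigr)=\zeta^2-(ne+1-k)\,\Lambda_k(zF).
\]
This proves (i).

Let $n=2$. Then $e\ge2$ and $\zeta$ is real. Differentiating $(z^2-1)F'=2ezF$ exactly $k+1$ times, we get
\[
(1-\zeta^2)F^{(k+2)}(\zeta)=2(k+1-e)\,\zeta F^{(k+1)}(\zeta).
\]
Put $H=(z^2-1)^{e-1}$. Since $2eH=zF'-2eF$, we obtain
\[
2e\Lambda_k(H)=\zeta,\qquad 2e\Lambda_k(H')=\frac{2(k+1-e)\zeta^2}{1-\zeta^2}+k+1-2e .
\]
Now $2(e-1)z(z^2-1)^{e-2}=H'$ and $2(e-1)(z^2-1)^{e-2}=zH'-2(e-1)H$, while $\Lambda_k(zH')=\zeta\Lambda_k(H')+k\Lambda_k(H)$. Hence the values of $4e(e-1)\Lambda_k$ on the two polynomials in (ii) are given by affine functions of $k$, with slopes $(1+\zeta^2)/(1-\zeta^2)$ and $2\zeta/(1-\zeta^2)$ respectively.
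\end{proof}

We turn to the equation $\chi(k)=\chi(\bar k)$. Let $r\ge d$, and put $g=n-d$ and $t=n-r$, so that $1\le t\le g$. Define
\[
B(j)=\binom{(A-1)n+j}{k}\ \text{ for }j\ge t,\qquad B(j)=0\ \text{ for }j<t .
\]
The identity $\binom{An}{k}\binom rd=\binom{An}{d}\binom{An-d}{k}$ gives
\begin{equation}\label{chiB}
\chi(k)=\frac{B(n)}{A\,B(g)} .
\end{equation}
We also put
\[
T_1=\frac{B(2g)}{B(g)},\qquad T_2=\frac{B(n+g)}{B(n)},\qquad T_3=\frac{A}{A+1}\cdot\frac{B(2n)B(g)}{B(n)^2}.
\]

\begin{lemma}\label{binom}
Assume that $d\ge2$, $r,\bar r\ge d$, $k<\bar k$ and $\chi(k)=\chi(\bar k)$. Then $A<\bar A$ and $t>\bar t$. Moreover:
\begin{itemize}
\item[(i)] If $0<i<d$ and $\frac{B(g+i)}{B(g)}=\frac{\bar B(g+i)}{\bar B(g)}$, then $\Omega=\frac{B(g+i)}{B(g)}-\frac{B(n+i)}{B(n)}$ satisfies $\Omega>\bar\Omega>0$.
\item[(ii)] If $g<d$ and $\bar t\le j<g$, then $\frac{B(j)}{B(g)}<\frac{\bar B(j)}{\bar B(g)}$.
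\item[(iii)] If $g<d$ and $T_1=\bar T_1$, then $\Omega=\frac12T_1-T_2+T_3$ satisfies $\Omega>\bar\Omega>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $d\ge2$ the number $\chi$ increases strictly with $A$ and decreases strictly with $r$. As $A\le\bar A$ and $k\ne\bar k$, we get $A<\bar A$ and $r<\bar r$. Put $\Delta=t-\bar t\ge1$ and $K=\bar k-k$. Then $g\ge t\ge2$ and $K\ge n-\Delta>r$.

For $j>t$ the ratio $R(j)=B(j)/B(j-1)=1+k/(j-t)$ is strictly decreasing. The quotient $\psi=\bar R/R$ satisfies
\begin{equation}\label{psi}
\psi(j)-1=\frac{K}{k+j-t}\cdot\frac{j-\theta}{j-\bar t},\qquad\text{where }\theta=t+\frac{k\Delta}{K}.
\end{equation}
By \eqref{chiB} we have $\prod_{j=g+1}^n\psi(j)=\bar A/A$. Since $\psi(n)=\bar Ar/(A\bar r)$, this means that
\begin{equation}\label{prodpsi}
\prod_{j=g+1}^{n-1}\psi(j)=1+\frac{\Delta}{r}.
\end{equation}

(i) The hypothesis says that $\prod_{j=g+1}^{g+i}\psi(j)=1$, so $\theta\le g+i<n$. Hence $\psi(j)>1$ for $j>n$, which gives $\Omega>\bar\Omega$. We have $\bar\Omega>0$ because $\bar R$ decreases.

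(ii) The case $j<t$ is trivial. For $j\ge t$ it suffices to show that $\theta>g$. Suppose that $\theta\le g$. For $g<j<n$ we have
\[
\frac{k+j-t}{K}<\frac{\theta-t}{\Delta}+1\le\frac{g-1}{\Delta},
\qquad\text{so}\qquad
\psi(j)-1>\frac{\Delta}{g-1}\cdot\frac{j-g}{j-1}.
\]
As $n\ge2g+1$, the last fraction is at least $1/2$ for $j=n-2$ and for $j=n-1$. Thus the product \eqref{prodpsi} exceeds $1+\Delta/(g-1)$. This is impossible, since $r\ge d>g$.

(iii) Here $\prod_{j=g+1}^{2g}\psi(j)=1$. Hence $\theta\le2g$ and, by \eqref{prodpsi}, $n\ge2g+2$. As $d$ and $g$ are coprime, $d\ge\max\{5,g+2\}$.

For $j=n+i$ with $1\le i\le g$ we have $(k+j-t)/K<\theta-t+2\le2g$. So \eqref{psi} gives
\[
\psi(j)-1>\frac1{2g}\cdot\frac{j-2g}{j-1}\ge\frac{i+2}{2g(3g+1)}.
\]
Summing over $i$ we get $\bar T_2/T_2>1+\frac{g+5}{12g+4}$, that is,
\begin{equation}\label{T2}
1-\frac{T_2}{\bar T_2}>\frac{g+5}{13g+9}.
\end{equation}
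On the other hand,
\[
\frac{\bar T_3}{\bar T_2}=\frac{\bar A}{\bar A+1}\prod_{j=g+1}^n\frac{\bar An+j}{(\bar A-1)n+j}\cdot\frac{j-\bar t}{n+j-\bar t}<\frac12\Bigl(\frac34\Bigr)^{d-1}.
\]
Indeed, since $\bar A\ge2$, each factor of the product is less than $(2n+j)j/(n+j)^2\le3/4$, and the factor with $j=n$, multiplied by $\bar A/(\bar A+1)$, is less than $1/2$. This bound is smaller than the right side of \eqref{T2}: one checks it directly for $g=2,3,4,5$, and for $g\ge6$ the bound is less than $1/13$. Therefore $\bar T_2-\bar T_3>T_2$, and $\Omega>\bar\Omega$.

Finally, for $g<j\le2g$ we have $n+j+d<5n/2$, whence
\[
\frac{\bar R(j)}{\bar R(j+d)}\ge\frac{n+j}{n+j+d}\cdot\frac{j+d}{j}=1+\frac{dn}{j(n+j+d)}>1+\frac d{5g}.
\]
Multiplying these inequalities gives $\bar T_1/\bar T_2>1+d/5\ge2$. Hence $\bar\Omega>0$.
\end{proof}

\section{Technical tools}

Let $\cR$ be the ring of complex polynomials in the parameters, with $u(0,0)$ and $a_{b_1},\dots,a_{b_h}$ inverted. Keep the level $\ell$ fixed, put $a=a_{b_\ell}$, and regard $\lambda$ as a polynomial in $s$. It is a polynomial in $s^n$. Write
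\[
\alpha=\lambda+as^m\phi,\qquad \phi=1+\sum_{q}Z_qs^q,\qquad Z_q=a_{b_\ell+qe}/a ,
\]
where $q$ runs over the positive elements of $\frac1e\mathbb Z$. The $Z_q$ with integer $q$ are unconstrained, so $\cR=\cR_0[Z_1,Z_2,\dots]$. Here $\cR_0$ is generated by the $Z_q$ with non-integer $q$, the $a_i$ with $i\le b_\ell$, the coefficients of $u$, and the relevant inverses. We grade $\cR$ by giving degree $0$ to $\cR_0$ and degree $q$ to $Z_q$ for integer $q$.

For an integer $q\ge1$ let $j_q$ be defined by $0\le j_q<n$ and $mj_q\equiv q\pmod n$. Thus $j_q\equiv-dq\pmod n$. A comparison of residues gives
\begin{equation}\label{pf}
\begin{aligned}
\sum_{\epsilon\in\U_n}\frac{\epsilon^{m+q}}{z-\epsilon^m}&=\frac{nz^{j_q}}{z^n-1},\\
\sum_{\epsilon\in\U_n}\frac{\epsilon^{2m+q}}{(z-\epsilon^m)^2}&=\frac{n^2z^{j_q}}{(z^n-1)^2}+\frac{n(n-1-j_q)z^{j_q}}{z^n-1}.
\end{aligned}
\end{equation}
The second identity follows from the first on multiplying by $z$ and differentiating.

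Let $\phi_0$ be the part of $\phi$ with integer exponents. The polynomial
\[
p=\prod_{\epsilon\in\U_n}\bigl(z-\epsilon^m\phi_0(\epsilon s)\bigr)
\]
is invariant under $(s,z)\mapsto(\epsilon s,\epsilon^{-m}z)$ for $\epsilon\in\U_n$. Hence
\[
p=z^n-1+\sum_{q\ge1}W_qs^qz^{j_q},
\]
where $W_q$ is homogeneous of degree $q$. By \eqref{pf}, $W_q+nZ_q\in\C[Z_1,\dots,Z_{q-1}]$. Therefore $\cR$ is also the polynomial ring $\cR_0[W_1,W_2,\dots]$.

\begin{lemma}\label{model}
After the substitution \eqref{subst} we have $f=\Pi(s)\tf(s,z)$, where $\Pi$ is a power of $s$ times a unit of $\cR[[s]]$, and $\tf=F(z)+O(s)$ belongs to $\cR[z][[s]]$. Every monomial $s^qz^j$ of $\tf$ satisfies $q\equiv mj\pmod n$. Moreover:
\begin{itemize}
\item[(i)] We have $\tf\equiv p^e\pmod{s^{\min\{\eta,\nu\}}}$. For every $q$, the coefficient of $s^q$ in $\tf-p^e$ has degree less than $q$ in the grading of $\cR$.
\item[(ii)] If $n=2$, there is $z_0\in s\cR[[s]]$ such that $\tf(s,z_0+z)$ is even in $z$ modulo $s^{\min\{\eta,\nu^*\}}$.
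\item[(iii)] For each of the following pairs $(q,G)$, with $q$ an integer, there is a $\C$-derivation $D$ of $\cR$ such that $D\tf=s^qG+O(s^{q+1})$:
\[
\bigl(q,\,z^{j_q}(z^n-1)^{e-1}\bigr),\ q\ge1;\qquad \bigl(q,\,z^{j_q}(z^n-1)^{e-2}\bigr),\ q\ge\nu;\qquad(\eta,\,zF).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_e$ be obtained from $\phi$ by the action of $\U_e$ on $s^{1/e}$. Their mean is $\phi_0$. If $\ell<h$, then $\ord(\phi_i-\phi_0)=\delta$, where $\delta=(b_{\ell+1}-b_\ell)/e$. Hence
\[
\prod_{i=1}^e(z-\phi_i)=(z-\phi_0)^e+\sum_{i=2}^eH_i(s)(z-\phi_0)^{e-i},
\]
with $H_i\in\cR_0[[s]]$ and $\ord H_i\ge\lceil i\delta\rceil\ge\nu$. For $\epsilon\in\U_N$ put
\begin{gather*}
\Theta_\epsilon=\frac{\lambda(s)-\lambda(\epsilon s)}{as^m},\qquad L_\epsilon=z-\epsilon^m\phi_0(\epsilon s)+\Theta_\epsilon,\\
\Phi_\epsilon=L_\epsilon^e+\sum_{i=2}^e\epsilon^{mi}H_i(\epsilon s)L_\epsilon^{e-i}.
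\end{gather*}
Grouping the roots of $f$ by the cosets of $\U_e$ in $\U_{b_0}$, we get $f=u\,(as^m)^{b_0}\prod_{\epsilon\in\U_N}\Phi_\epsilon$.

If $\epsilon\in\U_n$, then $\Theta_\epsilon=0$. Otherwise, for some $j<\ell$, the initial term of $\Theta_\epsilon$ is $(1-\epsilon^{b_j/e})(a_{b_j}/a)\,s^{(b_j-b_\ell)/e}$. In particular $1/\Theta_\epsilon\in s^\eta\cR_0[[s]]$. The value $j=\ell-1$ occurs if $\ell>1$.

Let $\Phi=\prod_{\epsilon\in\U_n}\Phi_\epsilon$. Let $U$ be the quotient of $u\prod_{\epsilon\notin\U_n}\Phi_\epsilon$ by its value at $z=0$, and put $\tf=U\Phi$. Then
\begin{equation}\label{U}
U=1+U_1s^\eta z+O(s^{\eta+1}).
\end{equation}
Here $U_1=a\,\partial_yu(0,0)/u(0,0)$ if $\ell=1$. If $\ell>1$, then $U_1$ is $ea/a_{b_{\ell-1}}$ times a nonempty sum of numbers $1/(1-\epsilon^{b_{\ell-1}/e})$. Each of these has real part $1/2$, so the sum is not zero.

The series $f$ and $\Phi$ are invariant under $(s,z)\mapsto(\epsilon s,\epsilon^{-m}z)$ for $\epsilon\in\U_n$. So are $U$ and $\tf$, which gives the congruence on the monomials.

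(i) The congruence follows from \eqref{U} and $\ord H_i\ge\nu$. For integer $q$, the variable $Z_q$ enters $\tf$ only through $Z_qs^q$. Regard these products as new independent variables. Setting $s=0$ then turns $U$ into $1$ and each $H_i$ into $0$, so it turns $\tf$ into $p^e$. This is the claim about degrees.

(ii) Put $z_0=(\phi_0(s)-\phi_0(-s))/2$. As $m$ is odd, the reflection $z\mapsto2z_0-z$ exchanges $L_1$ and $-L_{-1}$. Since $H_i(s)\equiv H_i(-s)\pmod{s^{\nu^*}}$, it fixes $\Phi=\Phi_1\Phi_{-1}$ modulo $s^{\nu^*}$. We conclude by \eqref{U}.

(iii) For the first pair take $D=e^{-1}\partial/\partial W_q$ and apply (i).

For the second pair let $q\ge\nu$. The exponent $q-\delta$ is not an integer. The index $b_\ell+(q-\delta)e$ is at least $b_{\ell+1}$ and is divisible by $e_{\ell+1}$. So $Z=Z_{q-\delta}$ is one of the variables of $\cR_0$. From $H_2=-\frac12\sum_i(\phi_i-\phi_0)^2$ we get $\partial H_2/\partial Z=-eZ_\delta s^q+O(s^{q+1})$. For $i>2$ we have $\ord\partial H_i/\partial Z\ge q+(i-2)\delta>q$. Also $\ord\partial U/\partial Z>q$. Thus
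\[
\frac{\partial\tf}{\partial Z}=-eZ_\delta\,s^qF(z)\sum_{\epsilon\in\U_n}\frac{\epsilon^{2m+q}}{(z-\epsilon^m)^2}+O(s^{q+1}).
\]
As $Z_\delta$ is invertible, \eqref{pf} shows that a combination of $\partial/\partial Z$ and $\partial/\partial W_q$ has the required property.

For the third pair, differentiate with respect to the coefficient of $y$ in $u$ if $\ell=1$, and with respect to $a_{b_{\ell-1}}$ if $\ell>1$. This kills $\Phi$ and sends $U_1$ to a unit of $\cR$. Divide by this unit and use \eqref{U}.
\end{proof}

\begin{corollary}\label{variation}
Let $\zeta$ be an admissible common root of $F^{(k)}$ and $F^{(\bar k)}$. Let $\xi,\bar\xi\in\cR[[s]]$ be the roots of $\partial_z^k\tf$ and $\partial_z^{\bar k}\tf$ with constant term $\zeta$. If $(q,G)$ is one of the pairs of Lemma \ref{model}(iii) and $G$ separates, then $\ord(\xi-\bar\xi)\le q$. In all cases $\ord(\xi-\bar\xi)\le\eta$.
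\end{corollary}

\begin{proof}
The roots exist and are unique by Hensel's lemma. Applying $D$ to $\partial_z^k\tf(s,\xi)=0$ gives $D\xi=-\Lambda_k(G)s^q+O(s^{q+1})$. So the coefficient of $s^q$ in $\xi-\bar\xi$ has nonzero derivative. The last claim follows from Lemma \ref{separates}(i), because $j_\eta=1$.
\end{proof}

Now we study the roots of positive order. For $1\le A\le e$ put $\Gamma_A=(-1)^{e-A}A\binom eA$. For $q\ge1$ let $\Gamma_AC_{A,q}$ be the coefficient of $s^qz^{(A-1)n+j_q}$ in $\tf$.

\begin{lemma}\label{coeff}
We have $C_{A,q}-W_q\in\cR_0[W_1,\dots,W_{q-1}]$. Moreover:
\begin{itemize}
\item[(i)] If $q=q_1+q_2$, the coefficient of $W_{q_1}W_{q_2}$ in $C_{A,q}$ is $A-e$ when $j_{q_1}+j_{q_2}<n$ and $A-1$ otherwise. These values are to be halved if $q_1=q_2$.
\item[(ii)] For $A\ne\bar A$, the equality $C_{A,q}=C_{\bar A,q}$ holds if and only if $q=1$ and $\min\{\eta,\nu\}\ge2$. In this case $C_{A,1}=W_1$.
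\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{model}(i), $C_{A,q}$ has degree at most $q$, and its part of degree $q$ can be computed from $p^e$. In $p^e$ the coefficient of $W_qs^q$ is $ez^{j_q}(z^n-1)^{e-1}$. That of $W_{q_1}W_{q_2}s^q$ is $e(e-1)z^{j_{q_1}+j_{q_2}}(z^n-1)^{e-2}$, halved if $q_1=q_2$. This gives the first claim, (i), and (ii) for $q\ge2$.

If $\min\{\eta,\nu\}\ge2$, then $C_{A,1}=W_1$ by Lemma \ref{model}(i). If $\nu=1$, the second derivation of Lemma \ref{model}(iii) sends $C_{A,1}$ to $(A-e)/(e(e-1))$. If $\eta=1$, the third one sends it to $-1/(e-A+1)$. Both values determine $A$.
\end{proof}

\begin{lemma}\label{edges}
Let $f$ be generic and let $k,\bar k\in[1,ne)$ be different.
\begin{itemize}
\item[(i)] The Newton diagram of $\partial_z^k\tf$ is that of the points $(\langle mj\rangle,j-k)$ with $k\le j\le An$. The roots of positive order of $\partial_z^k\tf$ have pairwise different initial terms.
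\item[(ii)] Two local roots of positive order of the polars of orders $k$ and $\bar k$ can have the same initial term only if their branches satisfy {\rm(R1)}. If {\rm(R1)} holds, the local roots of both branches have the initial terms $w_0s^{1/d}$, where $\chi(k)w_0^d+W_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficient of $z^j$ in $\tf$ has order at least $\langle mj\rangle$. Let $c_j$ be the coefficient of $s^{\langle mj\rangle}z^j$. Then $c_{An}=\Gamma_A/A$, and $c_j=\Gamma_AC_{A,\langle mj\rangle}$ for $(A-1)n<j<An$. These elements of $\cR$ are nonzero, which gives the Newton diagram.

Let $E$ be a compact edge, let $J$ be the set of indices $j$ of the above points lying on $E$, and put $j_-=\min J$ and $q=\langle mj_-\rangle$. The other elements of $J$ satisfy $\langle mj\rangle<q$. The initial coefficients of the roots attached to $E$ are the roots of
\[
G_E(z)=\Gamma_A^{-1}\binom{j_-}{k}^{-1}\sum_{j\in J}\binom jk c_jz^{j-j_-}.
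\]
We have $G_E(0)=C_{A,q}$ and $G_E-W_q\in\cR_0[W_1,\dots,W_{q-1}][z]$. Hence $G_E$ is irreducible in $\cR[z]$, and by Gauss's lemma it is irreducible over the fraction field of $\cR$. Its discriminant is therefore nonzero, which proves (i).

Let $\bar E$ be an edge for the order $\bar k$. If the resultant of $G_E$ and $G_{\bar E}$ is zero in $\cR$, these polynomials differ by a unit of $\cR$, and such a unit lies in $\cR_0$. Then $q=\bar q$ and $G_E=G_{\bar E}$.

If $A=\bar A$, this gives $J=\bar J$ and $\binom jk/\binom{j_-}k=\binom j{\bar k}/\binom{j_-}{\bar k}$ for $j=\max J$. This is impossible, because the ratio increases strictly with $k$. So $A\ne\bar A$, and Lemma \ref{coeff}(ii) gives $q=1$ and $\min\{\eta,\nu\}\ge2$.

For $j=An-i$ with $0\le i\le r$ we have $d\langle mj\rangle\equiv i\pmod n$. So $d\langle mj\rangle\ge i$, with equality exactly when $d$ divides $i$. It follows that an edge with $q=1$ exists if and only if $d\le r<2d$. It has $J=\{An-d,An\}$, and its $d$ roots have order $1/d$ and are conjugate. By \eqref{chiB} its polynomial is $\chi(k)z^d+C_{A,1}$. This proves (ii).
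\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are finitely many levels and orders. In each case below we show that the order of a difference of local roots is finite and is constant where some nonzero element of $\cR$ does not vanish. Together with Lemma \ref{edges}(i) and Property \ref{rolle}, this gives the first assertion.

If the pair is not resonant, no local root of $v$ has the same initial term as a local root of $\bar v$. This follows from Lemma \ref{edges}(ii) for roots of positive order, and from the definition of $c(v)$ for roots of order zero. Hence \eqref{minrule} holds. The values in (2), (3) and (4) exceed the right side of \eqref{minrule}, so it remains to prove these three items.

\medskip
\noindent\emph{Case $n=2$.} In both (R1) and (R2) the relevant local roots are those of Corollary \ref{variation}, with $\zeta=0$ in (R1) and $\zeta\ne0$ in (R2). That corollary and Lemma \ref{separates}(ii) give $\sigma(v,\bar v)\le\min\{\eta,\nu^*\}$ in (R1) and $\sigma(v,\bar v)\le\min\{\eta,\nu\}$ in (R2).

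In (R1) the orders $k$ and $\bar k$ are odd. By Lemma \ref{model}(ii) and the uniqueness in Hensel's lemma, both roots are congruent to $z_0$ modulo $s^{\min\{\eta,\nu^*\}}$. In (R2) write $p=(z-z_0)^2-z_1^2$ with $z_1=1+O(s)$. Then $p^e=z_1^{2e}F((z-z_0)/z_1)$. By Lemma \ref{model}(i), both roots are congruent to $z_0+\zeta z_1$ modulo $s^{\min\{\eta,\nu\}}$.

\medskip
\noindent\emph{Case (R2) with $n\ge3$.} The pair $(q,G)$ in (4) is one of the pairs of Lemma \ref{model}(iii). So Corollary \ref{variation} shows that $\sigma(v,\bar v)$ is a positive integer and gives both upper bounds. If $d=1$ and $\nu>1$, then $\eta\equiv-1\pmod n$, so $\eta\ge2$. Hence $\tf\equiv p^e\equiv F(z+W_1s/n)\pmod{s^2}$, and both roots are congruent to $\zeta-W_1s/n$ modulo $s^2$.

\medskip
\noindent\emph{Case (R1) with $n\ge3$.} Let $k<\bar k$ and $\chi=\chi(k)=\chi(\bar k)$. Then $A<\bar A\le e$ and $\bar t\le t$. This follows from Lemma \ref{binom} if $d\ge2$, and from $r=\bar r=1$ if $d=1$.

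Substitute $s=\varepsilon^d$ and $z=\varepsilon w$. A monomial $s^qz^j$ of $\tf$ becomes $\varepsilon^{dq+j}w^j$, and $n$ divides $dq+j$. Hence $\tf=\sum_i\varepsilon^{ni}f_i(w)$ with $\deg f_i\le ni$. The derivative $\partial_w^k$ kills $f_i$ for $i<A$. Let $\Gamma_AD_q$ be the coefficient of $s^qz^{(A+1)n-dq}$ in $\tf$. Then
\begin{align*}
f_A^{(k)}&=k!\,\Gamma_AB(g)\,w^{g-t}(\chi w^d+W_1),\\
f_{A+1}^{(k)}&=k!\,\Gamma_A\sum_{q\ge0}B(2n-dq)D_q\,w^{2n-dq-t}.
\end{align*}
So the local roots of $v$ are $\varepsilon(w_0+w_1\varepsilon^n+\cdots)$, where $w_0^d=-W_1/\chi$ and
\[
w_1=-\frac{f_{A+1}^{(k)}(w_0)}{f_A^{(k+1)}(w_0)}=\frac{w_0^{n+d+1}}{dW_1}\,S,\qquad
S=\sum_{q\ge0}\frac{B(2n-dq)}{B(g)}\Bigl(-\frac{\chi}{W_1}\Bigr)^qD_q .
\]
It is enough to prove that $S\ne\bar S$ in $\cR[W_1^{-1}]$.

Suppose that $S=\bar S$. We compare the parts of degree zero. By Lemma \ref{model}(i), they can be computed with $p^e$ in place of $\tf$. Let $q_*=\lfloor(n+\bar r)/d\rfloor\ge2$ and $j_*=2n-dq_*$. The terms with $q>q_*$ vanish in both sums, and $\bar t\le j_*<\bar t+d\le n$. So $j_*=j_{q_*}$ and $D_{q_*}=C_{A,q_*}$. The coefficients of $W_{q_*}/W_1^{q_*}$ give
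\begin{equation}\label{last}
\frac{B(j_*)}{B(g)}=\frac{\bar B(j_*)}{\bar B(g)}\ne0 .
\end{equation}

If $q_*\ge4$, the monomial $W_2W_{q_*-2}/W_1^{q_*}$ comes only from the term $q=q_*$. Lemma \ref{coeff}(i) and \eqref{last} then give $A=\bar A$, which is false. Thus $q_*\le3$. This forces $n<3d$, so $d\ge2$ and $n\ne2d$.

Assume that $2d<n<3d$. Then $q_*=3$, $j_2=n-2d$ and $j_*=g+j_2$. In $D_2$ the coefficient of $W_2$ is $-(e-A)/A$, and in $D_3$ that of $W_1W_2$ is $A-e$. By \eqref{chiB}, the coefficient of $W_2/W_1^2$ in $S$ is
\[
(e-A)\chi^3\Bigl(\frac{B(g+j_2)}{B(g)}-\frac{B(n+j_2)}{B(n)}\Bigr).
\]
Since $e-A>e-\bar A\ge0$, Lemma \ref{binom}(i) and \eqref{last} show that it is greater than the corresponding coefficient of $\bar S$. This is a contradiction.

Assume that $n<2d$, that is, $g<d$. If $q_*=3$, then $j_*=2g-d<g$, and \eqref{last} contradicts Lemma \ref{binom}(ii). If $q_*=2$, then $j_*=2g$, and \eqref{last} reads $T_1=\bar T_1$. From $p^e$ we get
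\[
D_0=-\frac{e-A}{A(A+1)},\qquad D_1=-\frac{e-A}{A}W_1,\qquad D_2=W_2-\frac{e-A}{2}W_1^2 .
\]
By \eqref{chiB}, the constant term of $S$ is $-(e-A)\chi^2\bigl(\frac12T_1-T_2+T_3\bigr)$. By Lemma \ref{binom}(iii) it differs from that of $\bar S$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directions}]
Fix a generic $f$. Let $\xi$ be a local root of a branch $v$ of level $\ell$ of $\partial_y^kf$. Put $\gamma=\lambda+as^m\xi$, $\rho=\rho(v)$, $\beta=\beta(v)$ and $\kappa=m-N>0$.

\medskip
\noindent\emph{Claim.} For small $\tau$ there is a root $\gamma_\tau=\lambda+as^m\xi_\tau$ of $P_{k,\tau}$, with coefficients holomorphic in $\tau$ and with $\xi_0=\xi$. The first non-constant coefficient of $\xi_\tau$ is that of $s^\beta$.

\medskip
Give $s$ and $z$ the weights $1$ and $\rho$. For $0\le i\le k$ the weighted order of $\partial_z^i\tf$ is $V_i=V_i(\rho)$, by Lemmas \ref{model} and \ref{edges}(i). Since $\kappa>0$ and $\kappa\equiv m\pmod n$, we have $\langle m(j+1)\rangle\le\kappa+\langle mj\rangle$. Hence
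\begin{equation}\label{V}
V_i\le\kappa+V_{i-1},\qquad\text{and in particular}\quad\beta\ge\rho .
\end{equation}
Put $\cE=s\partial_s-mz\partial_z$ and $\omega=1-\tau\,d\lambda/dx\in\C[\tau,s]$. In the coordinates \eqref{subst},
\[
\partial_y+\tau\partial_x=\frac1{as^m}\Bigl(\omega\,\partial_z+\frac{a\tau}{N}s^\kappa\cE\Bigr).
\]
As $\partial_z\cE=(\cE-m)\partial_z$, induction on $k$ gives
\[
\frac{(as^m)^k}{\Pi}P_{k,\tau}=\omega^k\partial_z^k\tf+\sum_{i=1}^k\tau^is^{i\kappa}\,\cE_i\,\partial_z^{k-i}\tf ,
\]
where each $\cE_i$ is a polynomial in $\cE$ with coefficients in $\C[\tau][[s]]$. The operator $\cE$ does not lower weighted orders. By \eqref{V}, the sum has weighted order at least $\kappa+V_{k-1}=V_k+\beta-\rho$.

Put $z=s^\rho w$ and divide by $\omega^ks^{V_k}$. The equation $P_{k,\tau}=0$ takes the form
\[
G_0(s,w)+\tau s^{\beta-\rho}G_1(s,w,\tau)=0,
\]
where $G_0$ and $G_1$ contain no negative power of $s$. The initial coefficient of $\xi$ is a simple root of $G_0(0,w)$. The implicit function theorem and Hensel's lemma give a unique $\xi_\tau$, and its coefficients of exponent less than $\beta$ are constant.

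Let $\dot\gamma$ be the derivative of $\gamma_\tau$ at $\tau=0$. Differentiating $P_{k,\tau}(x,\gamma_\tau)=0$ and using $\partial_y^kf(x,\gamma)=0$, we get
\begin{equation}\label{dot}
\dot\gamma\cdot\partial_y^{k+1}f(x,\gamma)=-k\,\frac{d}{dx}\bigl(\partial_y^{k-1}f(x,\gamma)\bigr).
\end{equation}
As the initial coefficient of $\xi$ is a simple root, $\ord_s\partial_z^{k+1}\tf(s,\xi)=V_k-\rho$. We also have $\ord_s\partial_z^{k-1}\tf(s,\xi)=V_{k-1}$. Otherwise the weighted initial form of $\partial_z^{k-1}\tf$ would vanish at the initial term of $\xi$. Its $z$-derivative would then be the initial form of $\partial_z^k\tf$, so this zero would be multiple. That is excluded by Lemma \ref{edges}(i) if $\rho>0$, and by Property \ref{rolle} if $\rho=0$.

The series $\partial_y^{k-1}f(x,\gamma)$ has positive order, so $d/dx$ lowers its $s$-order by exactly $N$. Now \eqref{dot} gives $\ord_s\dot\gamma=2m-N+V_{k-1}-V_k+\rho=m+\beta$. The Claim follows.

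\medskip
Apply the Claim at all levels and take conjugates. For small $\tau$ we obtain $b_0-k$ distinct roots of $P_{k,\tau}$, hence all of them. By uniqueness, $\gamma\mapsto\gamma_\tau$ commutes with conjugation. Since $\beta>0$, it preserves the level. Since distinct local roots of one polar have distinct initial terms, it preserves the orders of their differences. So it induces a bijection on branches that preserves the characteristic.

The parameters of $f_\tau=f(x+\tau y,y)$ depend continuously on $\tau$ near $0$, so $f_\tau$ is generic for small $\tau$. We have $\partial_y^kf_\tau=P_{k,\tau}(x+\tau y,y)$. By Theorem \ref{main}, for $k\ne\bar k$ the number
\[
i_0(P_{k,\tau},P_{\bar k,\tau})=\sum_{\gamma,\bar\gamma}\ord_x(\gamma_\tau-\bar\gamma_\tau)
\]
is finite and constant near $\tau=0$. For small $\tau$ no summand exceeds its value at $\tau=0$, so each summand is constant. This proves the formula for $i=j$.

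If $\tau$ and $\tau'$ are independent, a coefficient of $\xi_\tau-\bar\xi_{\tau'}$ vanishes identically if and only if the two coefficients involved are constant and equal. By the Claim, for small $(\tau,\tau')$ outside a proper analytic subset,
\[
\ord_s(\xi_\tau-\bar\xi_{\tau'})=\min\{\ord_s(\xi-\bar\xi),\beta(v),\beta(\bar v)\}.
\]
Taking the maximum over local roots gives the formula for $i\ne j$.

Let now $\bar k=k$. By \eqref{V} and \eqref{minrule}, the last minimum is $\ord_s(\xi-\bar\xi)$ whenever $\xi\neq\bar\xi$ belong to different branches. The same holds for distinct local roots of one branch, whose difference has order $\rho(v)$. Therefore, by \eqref{dot},
\begin{align*}
i_0(P_{k,\tau},P_{k,\tau'})&=\sum_\gamma\bigl(\ord_x\dot\gamma+\ord_x\partial_y^{k+1}f(x,\gamma)\bigr)\\
&=i_0(\partial_y^{k-1}f,\partial_y^kf)-(b_0-k).
\end{align*}
Teissier's lemma \cite[Chapter II, Proposition 1.2]{T} states that $i_0(H,\partial_yH)=\mu(H)+i_0(H,x)-1$ for a reduced $H$ not divisible by $x$, where $\mu$ is the Milnor number. So the number above is $\mu(\partial_y^{k-1}f)$.

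We have proved the theorem for $(\tau_1,\dots,\tau_M)$ in a nonempty Euclidean open set. Prescribing the equisingularity data of a reduced product of given factors is a constructible condition on finitely many of their coefficients, and these coefficients are polynomials in the $\tau_i$. Hence the conclusion holds on a nonempty Zariski open set.
\end{proof}

In the examples the polynomials $Q_k$ are given up to constant factors.

\begin{example}\label{ex1}
The first two polars of a generic $f\in K(12,16,31)$ are described in \cite{GGM}. We consider all eleven. At level $2$ we have $e=1$, so there are no resonances. At level $1$ we have $n=N=3$, $m=e=4$ and $d=2$. Condition (R1) would force $r=\bar r=2$, which Lemma \ref{binom} excludes. The non-constant polynomials $Q_2,\dots,Q_9$ are
\begin{gather*}
11X-2,\quad 55X^2-29X+1,\quad 55X^2-56X+10,\quad 22X^2-14X+1,\\
154X^2-56X+1,\quad 11X-2,\quad 55X-4,\quad 55X-1 .
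\end{gather*}
They are irreducible over $\mathbb Q$, and the only coincidence is $Q_2=Q_7$. For $G=z(z^3-1)^3$ the two sides of \eqref{sep} are $\zeta^2/3$ and $23\zeta^2/96$. So exactly one pair of branches violates \eqref{minrule}: a cusp of the second polar and a cusp of the seventh have contact $5/3$ instead of $4/3$.

The second polar has a smooth branch and a cusp at level $1$, with $\beta=2$ and $\beta=1$, and two branches at level $2$, with $\beta=21$. In two general directions the corresponding branches have contacts $2$, $5/3$, $13/3$ and $13/3$. The two second polars have intersection multiplicity $161$, which is the Milnor number of $\partial_yf$.
\end{example}

\begin{example}
Let $n=2$ and $k\le e$. The coefficients of $T^k$ and $T^{2e-k}$ in $F(z+T)=(T^2+2zT+z^2-1)^e$ differ by the factor $(z^2-1)^{e-k}$. Hence $Q_k=Q_{2e-k}$, and (R2) occurs whenever $e\ge3$. For instance, the second and fourth polars of a generic $f\in K(6,9,b_2)$ each contain a cusp of level $1$. The contact of these cusps is $2$ if $b_2=10$, it is $5/2$ if $b_2=11$, and it is $3$ if $b_2\ge13$.
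\end{example}

\begin{example}
If $d=1$ and $\min\{\eta,\nu\}\ge2$, then (R1) occurs for any two orders less than $ne$ that are congruent to $-1$ modulo $n$. It also occurs with $d>1$. At level $1$ of $K(51,63,65)$ we have $n=17$, $e=3$, $m=\eta=21$, $d=4$ and $\nu=2$. Moreover
\[
\chi(13)=\binom{17}{4}=2380=\binom{51}{4}\Big/\Bigl(3\binom74\Bigr)=\chi(44).
\]
So the polars of orders $13$ and $44$ of a generic $f$ each contain a branch of characteristic $(4,5)$, and these two branches have contact $3/2$ instead of $5/4$.
\end{example}

\begin{remark}\label{open}
We have not proved that \eqref{sep} always holds in case (4). If it fails, $\sigma(v,\bar v)$ is still the order of the series $\xi-\bar\xi\in\cR[[s]]$ of Corollary \ref{variation}. It can then be found by computing at most $\eta$ coefficients, but we have no closed formula for it.

The question does not arise at a level with $n=2$ or $e\le2$. Indeed, for $e=2$ the only non-constant $Q_k$ are those with $2\le k\le n$, and their single root $2\binom nk/\binom{2n}k$ decreases strictly with $k$.

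For $b_0\le14$ the remaining pairs $(n,e)$ are $(3,3)$, $(4,3)$ and $(3,4)$. For $(3,3)$ the non-constant $Q_k$ are
\[
4X-1,\quad 28X^2-20X+1,\quad 14X-5,\quad 7X-1,\quad 28X-1,
\]
and for $(4,3)$ they are
\begin{gather*}
11X-3,\quad 55X^2-42X+3,\quad 165X^2-70X+1,\\
33X-7,\quad 11X-1,\quad 33X-1,\quad 165X-1 .
\end{gather*}
In each list they are pairwise coprime. For $(3,4)$ the only polynomial $G$ not treated in Example \ref{ex1} is $z^2(z^3-1)^2$, for which the two sides of \eqref{sep} are $-23/324$ and $1/54$. Thus Theorems \ref{main} and \ref{directions} give all contacts explicitly for every class of multiplicity at most $14$.
\end{remark}

\end{document}
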